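\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Compactness by the maximum principle]{Compactness of embedded free boundary minimal surfaces by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fraser--Li compactness theorem for embedded free boundary minimal surfaces of fixed topology in a compact three-manifold with nonnegative Ricci curvature and strictly convex boundary. The area bound and the curvature bound both follow from one maximum principle, for the gap between the sheets of the surface. The proof uses no Steklov eigenvalue estimate, no removable singularity theorem and no geometric measure theory. The area bound it gives is sublinear in the Euler characteristic.
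\end{abstract}

\maketitle

\section{Introduction}

Fraser and Schoen \cite{FS11}, \cite{FS16} showed that free boundary minimal surfaces in Euclidean balls arise from an extremal problem for Steklov eigenvalues, and their work led to a systematic study of the space of such surfaces. A basic tool in this study is the following free boundary counterpart of the compactness theorem of Choi and Schoen \cite{CS}. It is used, for example, in the constructions of minimal annuli in \cite{MNS} and \cite{KS}.

\begin{theorem}[Fraser--Li \cite{FL}]\label{main}
Let $M$ be a compact Riemannian $3$-manifold with $\Ric\ge0$ whose boundary is nonempty and strictly convex. Then every sequence of compact, properly embedded, free boundary minimal surfaces in $M$ of one topological type has a subsequence which converges in $C^\infty$, with multiplicity one, to a surface of the same kind.
\end{theorem}

The proof in \cite{FL} draws on several theories. The topology of $M$ is found using area minimization and \cite{MSY}. Reilly's formula, applied as in \cite{CW} but on a domain with corners, bounds the first Steklov eigenvalue from below. The upper bound of \cite{FS11} and White's isoperimetric inequality \cite{White} then control the area. Smooth convergence is obtained from a boundary removable singularity theorem, the eigenvalue bound again, and the Allard-type theorem of Gr\"uter and Jost \cite{GJ}. The later convergence theory of \cite{ACS} and \cite{ABCS} is more general, but it starts from bounds on the area and the Jacobi spectrum, and it also rests on the removal of singularities. This suggests the following question.

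\vspace{.3cm}

\textbf{Question}: Can Theorem \ref{main} be deduced directly from the maximum principle?

\vspace{.3cm}

In this paper, we show that it can. Besides the second variation of arclength and the Gauss--Bonnet formula, we use only standard elliptic estimates and the classical description of embedded minimal ends of finite total curvature in $\R^3$. We never need to know the topology of $M$, or whether the surface is orientable, connected or separating. We also obtain the following estimate.

\begin{theorem}\label{area}
Let $M$ be as in Theorem \ref{main}. There is a constant $C=C(M)$ such that every compact, properly embedded, free boundary minimal surface $\Sigma\subset M$ with $\chi(\Sigma)\ge -n$, where $n\geq 2$, has area at most $Cn/\log n$.
\end{theorem}

The eigenvalue method gives a bound linear in the genus. We do not recover the eigenvalue estimate of \cite{FL}, which is of independent interest.

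The main tool is a function $w$ on $\Sigma$ which measures the distance to the nearest other sheet. A power of $w$ is superharmonic except near points where the curvature is at least of order $1/w$, and we compare it with two subsolutions. The first is an eigenfunction that is small near the points of large curvature; this bounds the area. The second is a small power of the product of the distances to those points. It forces the ends of a suitable blow-up to separate like a power of the radius, whereas embedded ends of finite total curvature separate at most logarithmically. This bounds the curvature.

The study of the distance between two minimal surfaces goes back to Frankel \cite{Frankel}. The closest earlier result to our Lemma \ref{second} is the inequality $\Delta\sqrt d\le0$ of Colding and Minicozzi \cite{CM26} for the distance $d$ from one minimal surface, restricted to another. See also \cite{Neel}, \cite{BJP} and, for free boundaries, \cite{NZ}. The principle that nearby sheets are almost stable, and its use in chord-arc estimates, are found in \cite{CM4}, and Song \cite{Song} estimates the sheeted and non-sheeted parts of a minimal surface separately. We also borrow Barta's argument \cite{Barta}, the logarithmic cutoff and the small total curvature estimate of \cite{CS}, the use of reflected points in \cite{GJ}, the partial convexity of functions of the distance to the boundary (cf.\ \cite{Wu}), and a selection of curvature points as in \cite{CKM}. What appears to be new is the weighted maximum principle for the gap of a single surface, and the derivation of both estimates from it.

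The paper is organized as follows. Section 2 collects standard facts. In section 3 we prove the maximum principle (Theorem \ref{mp}). We apply it to the area in section 4 and to the curvature in section 5. Theorem \ref{main} is deduced in section 6.

\section{Minimal surfaces with free boundary}

Throughout, $M$ is smooth, connected and as in Theorem \ref{main}. We regard it as a domain in a closed Riemannian manifold $\tilde M$ with metric $g$, connection $D$, distance $d$ and sectional curvatures bounded in absolute value by $\Lambda$. Let $t$ be the signed distance to $\partial M$, positive inside $M$, and let $\eta=-Dt$ be the outward unit normal of $\partial M$. The second fundamental form $h$ of $\partial M$ with respect to $-\eta$ satisfies $h\ge kg$ for some $k>0$.

By $\Sigma$ we always mean a compact minimal surface embedded in $M$, with $\Sigma\cap\partial M=\partial\Sigma$, which meets $\partial M$ orthogonally. Thus $\eta$ is also the outward conormal of $\Sigma$. We write $A$, $K$, $\nabla$, $\Delta$ and $|\Sigma|$ for its second fundamental form, Gauss curvature, gradient, Laplacian and area. The intrinsic distance is $d_\Sigma$, equal to $+\infty$ between different components, and $\cB_r(x)$ is the open intrinsic ball. The geodesic curvature of $\partial\Sigma$ in $\Sigma$ is $h(T,T)>0$, where $T$ is its unit tangent. Hence shortest paths in $\Sigma$ are geodesics.

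Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $M$. We fix a radius $r_0\le 1/3$, depending only on $M$, which is much smaller than the injectivity radius of $\tilde M$ and the width of a tubular neighborhood of $\partial M$, and is small enough for the arguments below.

\begin{lemma}\label{convex}
There is $\kappa>0$ with the following property. If $x,y\in M$ and $0<d(x,y)\le r_0$, then the shortest geodesic from $x$ to $y$ lies in $M$. If also $x\in\partial M$, then $\partial_\eta d(\cdot,y)\ge\kappa\, d(x,y)$ at $x$.
\end{lemma}

\begin{proof}
The function $b=t^2-t$ has Hessian $2dt^2+h>0$ along $\partial M$, so $D^2b\ge2\kappa g$ on the collar $\{|t|\le 2r_0\}$ for some $\kappa>0$. In this collar $M=\{b\le0\}$, and the first claim follows from the convexity of $b$. If $x\in\partial M$ and $r=d(x,y)$, Taylor's formula along the geodesic gives $0\ge b(y)\ge -r\,\partial_\eta d(\cdot,y)+\kappa r^2$.
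\end{proof}

\begin{lemma}\label{gb}
If $\chi(\Sigma)\ge-n$ with $n\ge0$, then $\int_\Sigma|A|^2\le C(|\Sigma|+n)$.
\end{lemma}

\begin{proof}
Extend $\eta$ to a smooth vector field $Y$ on $M$. Since $\Sigma$ is minimal, the length of $\partial \Sigma$ equals $\int_\Sigma\operatorname{div}_\Sigma Y\le C|\Sigma|$. The Gauss equation and the Gauss--Bonnet formula now give
\[
\frac12\int_\Sigma|A|^2\le\Lambda|\Sigma|+\int_{\partial\Sigma}h(T,T)-2\pi\chi(\Sigma)\le C|\Sigma|+2\pi n. \qedhere
\]
\end{proof}

We recall the usual consequences of the Schauder estimates (\cite[Chapter 6]{GT}; see also \cite[Section 6]{GLZ}). Suppose that $s\le r_0$ and $|A|\le1/s$ on $\cB_s(x)$. Then $\cB_{cs}(x)$ lies in a piece of $\Sigma$ which, after dilation by $1/s$, is a graph with uniform bounds on the derivatives of each order. It is a graph either over a disk in normal coordinates, or over a half-disk in Fermi coordinates, where orthogonality becomes the Neumann condition. In particular,
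\begin{equation}\label{schauder}
|\nabla A|(x)\le Cs^{-2},\qquad |\cB_r(x)|\ge cr^2\quad\text{for } r\le cs .
\end{equation}
Suppose next that a sequence of pointed surfaces is dilated by factors tending to infinity, and that the dilated surfaces have uniformly bounded curvature on intrinsic balls of each fixed radius. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly to a complete connected minimal immersion into $\R^3$ or a closed half-space. The boundary of the limit, if any, lies in the boundary plane, and the limit is orthogonal to that plane along it.

\begin{lemma}[cf.\ \cite{CS}]\label{eps}
There is $\epsilon_0=\epsilon_0(M)>0$ such that if $s\le r_0$ and $|A|(z)\ge1/s$, then $\int_{\cB_s(z)}|A|^2\ge\epsilon_0$.
\end{lemma}

\begin{proof}
Let $z'$ maximize $(s-d_\Sigma(z,\cdot))|A|$ on $\cB_s(z)$, and put $s'=1/|A|(z')$. The maximum is at least $1$, so $s'\le s-d_\Sigma(z,z')$. It follows that $\cB_{s'/2}(z')\subset\cB_s(z)$ and that $|A|\le2/s'$ on $\cB_{s'/2}(z')$. By \eqref{schauder}, $|A|\ge1/(2s')$ on a smaller ball of area at least $c(s')^2$.
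\end{proof}

We quote one global result, which is classical; see \cite[Proposition 1]{Schoen}, and also \cite{Osserman} and \cite{JM}.

\begin{theorem}\label{ends}
Let $S\subset\R^3$ be a connected, properly embedded minimal surface without boundary, with $\int_S|A|^2<\infty$. After a rotation, and outside a compact set, $S$ is a disjoint union of finitely many graphs of the form $x_3=a\log|x'|+b+o(1)$ over the exterior of a disk in the plane of $x'=(x_1,x_2)$.
\end{theorem}

If there is only one graph, the harmonic function $x_3$ attains a maximum or a minimum on $S$, so $S$ is a plane.

\section{A Maximum Principle for the Gap}

In this section, we define the gap between the sheets of $\Sigma$ and prove the estimate on which the rest of the paper depends. For $x\in\Sigma$, the \emph{gap} $w(x)$ is the least of the following numbers:
\begin{itemize}
\item[(i)] $r_0$;
\item[(ii)] $d(x,y)$, for all $y\in\Sigma\setminus\{x\}$ such that $d_\Sigma(x,y)\ge2d(x,y)$;
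\item[(iii)] $t(x)$, provided that $x\notin\partial\Sigma$ and $d_\Sigma(x,\partial\Sigma)\ge2t(x)$.
\end{itemize}
In (iii), $\partial M$ plays the role of another sheet. Since $\Sigma$ is compact, properly embedded and orthogonal to $\partial M$, we have $d_\Sigma/d\to1$ as $d\to0$, and $d_\Sigma(\cdot,\partial\Sigma)/t\to1$ as $t\to0$. So the pairs in (ii) and the points in (iii) form compact sets. Hence the least number exists, $w$ is lower semicontinuous, and $\inf_\Sigma w>0$. By definition,
\begin{equation}\label{chord}
\begin{aligned}
d_\Sigma(x,y)&\le2d(x,y)&&\text{if } d(x,y)<w(x),\\
d_\Sigma(x,\partial\Sigma)&\le2t(x)&&\text{if } t(x)<w(x).
\end{aligned}
\end{equation}
Let $Z$ be the set of $x\in\Sigma$ such that either $w(x)=r_0$, or there is $z\in\Sigma$ with
\begin{equation}\label{Z}
d_\Sigma(x,z)\le2w(x)\qquad\text{and}\qquad|A|(z)\ge\frac1{10\,w(x)}.
\end{equation}

\begin{theorem}\label{mp}
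There is $\lambda=\lambda(M)>0$ such that every smooth function $u\ge0$ on $\Sigma$ with $\Delta u\ge-\lambda u$ in $\Sigma$ and $\partial_\eta u\le\lambda u$ on $\partial\Sigma$ satisfies
\[
\sup_\Sigma\frac{u^8}{w}\le16\,\sup_Z\frac{u^8}{w}.
\]
\end{theorem}

We begin with a second variation calculation. It is the only place where the Ricci curvature enters.

\begin{lemma}\label{second}
Let $\gamma$ be a geodesic in $M$ of length $\ell>0$ which starts orthogonally from a surface $\Gamma$ at a point $y$ and ends at $x\in\Sigma\setminus\partial\Sigma$. Suppose that $\Gamma=\partial M$ or that $\Gamma$ is minimal. Then $\gamma$ belongs to a smooth family of curves, one for each $x'\in\Sigma$ near $x$, running from $\Gamma$ to $x'$, whose length $f(x')$ satisfies at $x$
\begin{itemize}
\item[(a)] $\Delta f\le-k+2\Lambda\ell\,|\nabla f|^2$, if $\Gamma=\partial M$;
\item[(b)] $\Delta f\le\big(\frac1{2\ell}+2\Lambda\ell\big)|\nabla f|^2$, if $\Gamma$ is minimal.
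\end{itemize}
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arclength. Choose a parallel orthonormal frame $E_1,E_2,\gamma'$ along $\gamma$ and an angle $\varphi\in[0,\pi/2]$ such that
\[
v_1=\cos\varphi\,E_1+\sin\varphi\,\gamma',\qquad v_2=E_2
\]
is a basis of $T_x\Sigma$. Let $\beta_1,\beta_2:[0,\ell]\to[\cos\varphi,1]$ be smooth, with $\beta_1(\ell)=\cos\varphi$ and $\beta_2(\ell)=1$. Take a family of curves, with parameters $(\xi_1,\xi_2)$, from $\exp^\Gamma_y(\sum\xi_i\beta_i(0)E_i)$ to $\exp_x^\Sigma(\sum\xi_iv_i)$, whose variation fields along $\gamma$ have normal parts $\beta_iE_i$. The first variation formula gives $|\nabla f|=\sin\varphi$ at $x$. In the sum of the two second variations, the terms at $x$ cancel because $\Sigma$ is minimal. This leaves
\[
\Delta f(x)=\sum_{i=1}^2\int_0^\ell\big((\beta_i')^2-\beta_i^2K_i\big)-\sum_{i=1}^2\beta_i(0)^2\,h^\Gamma(E_i,E_i),
\]
where $K_i$ is the sectional curvature of the plane spanned by $\gamma'$ and $E_i$, and $h^\Gamma$ is the second fundamental form of $\Gamma$ with respect to $\gamma'(0)$. Since $0\le1-\beta_i^2\le\sin^2\varphi$,
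\[
-\sum\beta_i^2K_i=-\Ric(\gamma',\gamma')+\sum(1-\beta_i^2)K_i\le2\Lambda\sin^2\varphi.
\]
For (a), take the $\beta_i$ constant; the term at $y$ is then at most $-k$. For (b), take the $\beta_i$ affine with $\beta_1(0)=\beta_2(0)=(1+\cos\varphi)/2$. The term at $y$ vanishes, and
\[
\sum\int_0^\ell(\beta_i')^2=\frac{(1-\cos\varphi)^2}{2\ell}\le\frac{\sin^2\varphi}{2\ell}.\qedhere
\]
\end{proof}

An \emph{upper barrier} for a function at $x\in\Sigma$ is a smooth function, defined near $x$ in $\Sigma$, which lies above the given function and agrees with it at $x$.

\begin{lemma}\label{barrier}
At each $x\in\Sigma\setminus Z$, the gap has an upper barrier $f$ such that $\Delta (f^{1/4})(x)\le0$ if $x\notin\partial\Sigma$, and $\partial_\eta f(x)\ge\kappa f(x)$ if $x\in\partial\Sigma$.
\end{lemma}

\begin{proof}
The number $r=w(x)<r_0$ arises from (ii) or (iii). We claim that the inequality required there is strict. Otherwise there is a geodesic of $\Sigma$ of length $2r$ which joins $x$ to a point $y$ with $d(x,y)=r$, or which leaves $\partial M$ orthogonally and ends at $x$ with $t(x)=r$. As $x\notin Z$, its curvature in $M$ is at most $1/(10r)$. So in normal or Fermi coordinates its velocity varies by at most $1/5+Cr_0<1/2$. This gives $d(x,y)>r$ in the first case and $t(x)>r$ in the second, which proves the claim.

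In case (ii), the claim shows that $w(x')\le d(x',y')$ for all $x',y'\in\Sigma$ near $x,y$. In particular, $y$ is a local minimum of $d(x,\cdot)$ on $\Sigma$. By Lemma \ref{convex}, $y\notin\partial\Sigma$, and so the geodesic from $y$ to $x$ is orthogonal to $\Sigma$ at $y$. If $x\in\partial\Sigma$, we take $f=d(\cdot,y)$ and use Lemma \ref{convex}. If not, we take $f$ from Lemma \ref{second}(b), with $\Gamma$ a neighborhood of $y$ in $\Sigma$.

In case (iii), the claim shows that $w\le t$ near $x$. We take $f$ from Lemma \ref{second}(a), applied to a shortest geodesic from $\partial M$ to $x$.

We may assume $8\Lambda r_0^2\le1$. Then at an interior point $x$ both choices give $\Delta f\le\frac34|\nabla f|^2/f$, which says that $\Delta (f^{1/4})\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mp}]
We first construct a bounded strict supersolution. Put
\[
a=1+2\Lambda\max_Mt,\qquad\epsilon=\min\Big\{\frac12,\frac{\kappa}{16a}\Big\},\qquad\theta=1-\epsilon e^{-at},
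\]
so that $\frac12\le\theta\le1$ on $M$. At an interior point of $\Sigma$, Lemma \ref{second}(a) gives an upper barrier $\tilde t$ for $t$ with $\Delta\tilde t\le-k+a|\nabla\tilde t|^2$. Then $\tilde\theta=1-\epsilon e^{-a\tilde t}$ is an upper barrier for $\theta$, and at that point
\[
\Delta\tilde\theta=\epsilon ae^{-a\tilde t}\big(\Delta\tilde t-a|\nabla\tilde t|^2\big)\le-c_0\tilde\theta,\qquad\text{where } c_0=\epsilon ake^{-a\max_M t}.
\]
Near a point of $\partial\Sigma$ the function $\theta$ is smooth. There we take $\tilde\theta=\theta$, and note that $\partial_\eta\log\theta\ge-2\epsilon a\ge-\kappa/8$.

Let $\lambda=\min\{c_0/4,\kappa/32\}$ and $F=(\theta w^{1/4})^{1/2}$. We may assume $u\not\equiv0$. The function $u/F$ is upper semicontinuous, so it attains a maximum $\mu>0$ at some point $x$. Since $w/16\le F^8\le w$, it is enough to prove that $x\in Z$.

Suppose not, and take $f$ from Lemma \ref{barrier}. Then $\tilde F=(\tilde\theta f^{1/4})^{1/2}$ is an upper barrier for $F$ at $x$, so $\mu\tilde F-u$ has a local minimum equal to zero at $x$. If $x$ is an interior point, then at $x$
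\[
\frac{\Delta\tilde F}{\tilde F}=\frac12\Big(\frac{\Delta\tilde\theta}{\tilde\theta}+\frac{\Delta (f^{1/4})}{f^{1/4}}\Big)-\frac14\Big|\nabla\log\frac{\tilde\theta}{f^{1/4}}\Big|^2\le-\frac{c_0}2,
\]
and hence $\Delta u\le\mu\Delta\tilde F<-\lambda u$. If $x\in\partial\Sigma$, then $\partial_\eta\log\tilde F\ge-\kappa/16+\kappa/8=\kappa/16$, and hence $\partial_\eta u\ge\mu\,\partial_\eta\tilde F>\lambda u$. Both conclusions contradict the hypotheses on $u$.
\end{proof}

\begin{corollary}\label{poincare}
If $\phi$ is a Lipschitz function on $\Sigma$ which vanishes near $\overline Z$, then $\lambda\int_\Sigma\phi^2\le\int_\Sigma|\nabla\phi|^2$.
\end{corollary}

\begin{proof}
Suppose this fails for some $\phi$. Choose a smooth function $\zeta\ge0$ which vanishes on the support of $\phi$ and equals $1$ on a neighborhood $U$ of $\overline Z$. For $j\ge1$, let $u_j\ge0$ be a lowest Neumann eigenfunction of $-\Delta+j\zeta$ on $\Sigma$, with $\max u_j=1$. Testing with $\phi$ shows that its eigenvalue is less than $\lambda$. Therefore
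\[
\Delta u_j\ge-\lambda u_j,\qquad\partial_\eta u_j=0,\qquad j\int_Uu_j^2\le\lambda|\Sigma|.
\]
By the mean value inequality for subsolutions (\cite[Theorem 8.17]{GT}, applied on the double of the fixed surface $\Sigma$), $\sup_Zu_j\to0$ as $j\to\infty$. But Theorem \ref{mp} gives $1/r_0\le16\sup_Zu_j^8/\inf_\Sigma w$, a contradiction.
\end{proof}

\section{Area Estimate}

In this section, we prove Theorem \ref{area} by using a logarithmic cutoff in Corollary \ref{poincare}. We need a form of Fiala's area comparison \cite{Fiala}. Write $K^-=\max\{-K,0\}$.

\begin{lemma}\label{fiala}
Let $X\subset\Sigma$ be a finite set, $\delta=d_\Sigma(\cdot,X)$, and $Q=2\pi\,\#X+\int_\Sigma K^-$. For every Borel function $\psi\ge0$,
\[
\int_{\{\delta<\infty\}}\psi(\delta)\le Q\int_0^\infty\psi(s)\,s\,ds.
\]
\end{lemma}

\begin{proof}
Up to a null set, $\{\delta<\infty\}$ is swept out exactly once by the geodesics issuing from $X$, each followed for as long as it realizes $\delta$. Along one of them, of length $\ell$, the polar area element $J\geq0$ satisfies $J''=-KJ$, $J(0)=0$ and $J'(0)=1$. Hence $J(s)\le s\,(1+\int_0^\ell K^-J)$. The integral of the factor in parentheses over all initial directions at all points of $X$ is at most $Q$.
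\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
Let $r\le r_0/10$ be small. We first cover $Z$ by intrinsic balls of radius comparable to $r$.

Let $X_1$ be a maximal subset of $\{|A|\ge1/(10r)\}$ whose points are at intrinsic distance at least $20r$ from each other. By Lemma \ref{eps}, $\#X_1\le\epsilon_0^{-1}\int_\Sigma|A|^2$. By \eqref{Z}, every $x\in Z$ with $w(x)<r$ has $d_\Sigma(x,X_1)\le22r$.

Let $X_2$ be a maximal subset of $\{w\ge r\}$ whose points are at \emph{extrinsic} distance at least $r$ from each other. Then $\#X_2\le Cr^{-3}$. By \eqref{chord}, every $x$ with $w(x)\ge r$ has $d_\Sigma(x,X_2)\le2r$.

Apply Lemma \ref{fiala} to $X=X_1\cup X_2$. We have $Z\subset\{\delta\le22r\}$. Since $K^-\le\frac12|A|^2+\Lambda$, Lemma \ref{gb} gives
\[
Q\le C\big(|\Sigma|+n+r^{-3}\big).
\]
Let $\phi$ be $0$ where $\delta\le23r$, be $1$ where $\delta\ge\sqrt r$, and be an affine function of $\log\delta$ in between. For small $r$, Lemma \ref{fiala} gives
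\[
\int_\Sigma|\nabla\phi|^2\le\frac{Q}{\log(\sqrt r/23r)}\le\frac{4Q}{|\log r|},\qquad\big|\{\phi<1\}\big|\le\frac{Qr}2.
\]
By Corollary \ref{poincare},
\[
|\Sigma|\le\int_\Sigma\phi^2+\big|\{\phi<1\}\big|\le\frac{C}{|\log r|}\big(|\Sigma|+n+r^{-3}\big).
\]
There is $r_1=r_1(M)>0$ such that, for $r\le r_1$, the coefficient of $|\Sigma|$ on the right is at most $1/2$. Taking $r=r_1n^{-1/3}$ proves the theorem.
\end{proof}

\section{Curvature Estimates}

In this section, we show that the total curvature of $\Sigma$ controls its curvature at every point.

\begin{theorem}\label{curv}
For each $N>0$ there is a constant $C(M,N)$ such that $\int_\Sigma|A|^2\le N$ implies $\max_\Sigma|A|\le C(M,N)$.
\end{theorem}

The subsolutions will be built from regularized distance functions. Let $\bar d=\xi\circ d$, where $\xi$ is smooth, concave and nondecreasing, with $\xi(s)=s$ for $s\le r_0$ and $\xi$ constant for $s\ge2r_0$. Then $\bar d$ is a distance on $\tilde M$, and $\bar d\le\min\{d,2r_0\}$. For $p\in\tilde M$ and $0<\tau\le r_0$, the function
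\[
\rho_{p,\tau}=\big(\tau^2+\bar d(p,\cdot)^2\big)^{1/2}
\]
is smooth, $1$-Lipschitz and at most $3r_0\le1$. If $p\in M$ and $t(p)\le r_0$, let $p^*$ be the mirror image of $p$, that is, the point on the same normal geodesic to $\partial M$ with $t(p^*)=-t(p)$. If $t(p)>r_0$, let $p^*=p$.

\begin{lemma}\label{weight}
Let $p\in M$ and $0<\tau\le r_0$. Then $\rho_{p,\tau}\le3\rho_{p^*,\tau}$ on $M$, and the function $G_{p,\tau}=\log\rho_{p,\tau}+9\log\rho_{p^*,\tau}$ satisfies $\Delta G_{p,\tau}\ge-C$ in $\Sigma$ and $\partial_\eta G_{p,\tau}\le C$ on $\partial\Sigma$.
\end{lemma}

\begin{proof}
For any center in $\tilde M$, the squared distance $q=\bar d^{\,2}$ satisfies $D^2q=2g+O(q)$ and $|Dq|^2\le4q$. Since $\Sigma$ is minimal, $\Delta q\ge4-Cq$. So $\rho=(\tau^2+q)^{1/2}$ satisfies
\[
\Delta\log\rho\ge\frac{4-Cq}{2\rho^2}-\frac{2q}{\rho^4}\ge-C.
\]
If $t(p)>r_0$, then $\rho_{p,\tau}\geq r_0$ on $\partial M$, and the remaining claims are clear.

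Suppose $t(p)\le r_0$. We have $\bar d(p,p^*)\le2t(p)$, while $\bar d(p^*,\cdot)\ge t(p)$ on $M$ and $\bar d(p,\cdot)\ge t(p)$ on $\partial M$. By the triangle inequality, $\rho_{p,\tau}\le3\rho_{p^*,\tau}$ on $M$ and $\rho_{p^*,\tau}\le3\rho_{p,\tau}$ on $\partial M$. Taylor's formula for $t$, along the geodesic from a point of $\partial M$ to the center, gives $\partial_\eta q=2t(p)+O(q)$ for the center $p$, and $\partial_\eta q=-2t(p)+O(q)$ for the center $p^*$. (Where $q\ge r_0^2$ these estimates are trivial.) Hence, on $\partial M$,
\[
\partial_\eta G_{p,\tau}\le t(p)\big(\rho_{p,\tau}^{-2}-9\rho_{p^*,\tau}^{-2}\big)+C\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
Suppose there is a sequence of surfaces with $\int|A|^2\le N$ and $\max|A|\to\infty$. We omit the index of the sequence and pass to subsequences freely.

\emph{Step 1: the weight.} Choose points $p_1,p_2,\dots$ successively, letting $p_j$ maximize $|A|$ among all $z\in\Sigma$ with
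\[
|A|(z)\ge1/r_0\qquad\text{and}\qquad|A|(z)\,d(z,p_i)\ge2\quad\text{for all } i<j.
\]
The numbers $\tau_j=1/|A|(p_j)$ are nondecreasing, so the balls $\cB_{\tau_j}(p_j)$ are disjoint. By Lemma \ref{eps}, the process stops after $m\le N/\epsilon_0$ steps. We may assume that $m$ is constant along the sequence. Note that $\tau_1\to0$.

Let $\rho_1,\dots,\rho_{10m}$ be the list consisting, for each $j$, of $\rho_{p_j,\tau_j}$ and nine copies of $\rho_{p_j^*,\tau_j}$. Put
\[
\rho=\min_l\rho_l,\qquad W=(\rho_1\cdots\rho_{10m})^\alpha=\exp\Big(\alpha\sum_jG_{p_j,\tau_j}\Big).
\]
By Lemma \ref{weight}, we can fix $\alpha>0$, depending only on $M$ and $m$, so small that $10m\alpha\le1/2$ and $u=W^{1/8}$ satisfies the hypotheses of Theorem \ref{mp}.

We claim that $|A|\le3/\rho$ on $\Sigma$. This is clear where $|A|<1/r_0$. At any other point $z$ there is a first $j$ with $|A|(z)\,d(z,p_j)<2$. Then $z$ was a candidate for $p_j$, so $\tau_j\le1/|A|(z)$, and $\rho(z)\le\tau_j+d(z,p_j)\le3/|A|(z)$.

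Since $\rho$ is $1$-Lipschitz and at most $3r_0$, the claim and \eqref{Z} give $\rho\le32w$ on $Z$. Theorem \ref{mp} therefore yields
\[
\sup_\Sigma\frac Ww\le C\max_\Sigma\frac W\rho.
\]
Let $p\in\Sigma$ be a maximum point of $W/\rho$, and put $\tau=\rho(p)$ and $V=W/W(p)$. We have shown that, everywhere on $\Sigma$,
\begin{equation}\label{scale}
\rho\ge\tau V,\qquad|A|\le\frac3{\tau V},\qquad w\ge c\,\tau V.
\end{equation}
Since $\rho^{1/2}\le W\le1$, we have $1/\tau\ge W(p_1)/\rho(p_1)\ge\tau_1^{-1/2}$. Hence $\tau\to0$.

\emph{Step 2: growth of the weight.} Let $x\in\Sigma$ with $d(x,p)\le R\tau$. By \eqref{scale}, $\rho_l(p)/\rho_l(x)\le1+R\tau/\rho(x)\le1+R/V(x)$ for every $l$. Multiplying these inequalities gives $1/V(x)\le(1+R/V(x))^{1/2}$, and so
\begin{equation}\label{lower}
V(x)\ge\frac1{1+R}.
\end{equation}
For large $R$ we can do better. We may assume that $\rho_l(p)/\tau\to s_l\in[1,\infty]$ for each $l$, and then at least one $s_l$ equals $1$. Consider points $x\in\Sigma$ with $d(x,p)/\tau\to R<\infty$. If $s_l=\infty$, then $\rho_l(x)/\rho_l(p)\to1$. If $s_l<\infty$, then $\liminf\rho_l(x)/\rho_l(p)\ge R/s_l-1$, because $\rho_l(x)\ge\bar d(x,p)-\rho_l(p)$. Thus $\liminf V(x)\ge(R-1)^\alpha$ as soon as $R$ is at least twice every finite $s_l$. Together with \eqref{scale} and \eqref{lower}, this gives a constant $c_1>0$, depending on the sequence but not on $R$, such that
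\begin{equation}\label{growth}
\liminf\frac{w(x)}\tau\ge c_1(1+R)^\alpha\qquad\text{whenever }\frac{d(x,p)}\tau\to R.
\end{equation}

\emph{Step 3: the blow-up.} By the first assertion of Lemma \ref{weight}, there is $j$ with $\rho_{p_j,\tau_j}(p)\le3\tau$. Then $d(p,p_j)\le3\tau$ and $|A|(p_j)\ge1/(3\tau)$. Dilate by $1/\tau$ about $p_j$. The manifolds $M$ converge to a space $H$, which is $\R^3$ or a closed half-space; in the second case we put the origin on $\partial H$. By \eqref{scale} and \eqref{lower}, the dilated surfaces have uniformly bounded curvature on each bounded set. So, with base point $p_j$, they converge to a complete connected immersed minimal surface $S$ in $H$, possibly with free boundary. It is not flat, and $\int_S|A|^2\le N$.

By \eqref{chord} and \eqref{growth}, there is $c_2>0$ such that, with $\omega(x)=c_2(1+|x|)^\alpha$, all $x,y\in S$ satisfy
\begin{equation}\label{limit}
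\begin{aligned}
d_S(x,y)&\le2|x-y|&&\text{if }|x-y|<\omega(x),\\
d_S(x,\partial S)&\le2\dist(x,\partial H)&&\text{if }\dist(x,\partial H)<\omega(x).
\end{aligned}
\end{equation}
Here $|x-y|$ is the distance between the images in $H$. In particular, the immersion is injective and $S\cap\partial H=\partial S$.

If $\partial S=\emptyset$, put $\hat S=S$. Otherwise let $\hat S=S\cup S^*$, where $*$ now denotes reflection in $\partial H$; this is a smooth minimal surface by the Schwarz reflection principle. In both cases,
\begin{equation}\label{double}
d_{\hat S}(x,y)\le6|x-y|\qquad\text{if } x,y\in\hat S \text{ and }|x-y|<\omega(x).
\end{equation}
By \eqref{limit} and symmetry, we need only check this for $x\in S$ and $y\in S^*$. Then $\dist(x,\partial H)$ and $|x-y^*|$ are both at most $|x-y|$, so \eqref{limit} gives
\[
d_{\hat S}(x,y)\le d_{\hat S}(x,x^*)+d_{\hat S}(x^*,y)\le4|x-y|+2|x-y|.
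\]

By \eqref{double}, every set of diameter less than $c_2$ meets $\hat S$ in an intrinsically bounded set. As $\hat S$ is complete, it is properly embedded. It is also connected and nonflat, with finite total curvature. So Theorem \ref{ends} describes it near infinity by at least two graphs. Take points $x$ and $y$ on two of these graphs over the same point $x'$, and let $|x'|\to\infty$. Then $|x-y|=O(\log|x'|)$, which is eventually less than $\omega(x)$. On the other hand, any path from $x$ to $y$ in $\hat S$ passes through a fixed compact set, so eventually $d_{\hat S}(x,y)\ge|x'|$. This contradicts \eqref{double}.
\end{proof}

\section{The Smooth Compactness Theorem}

We now combine the two estimates. Only a lower bound on the Euler characteristic is needed, so the following statement contains Theorem \ref{main}.

\begin{theorem}
Let $M$ be a compact Riemannian $3$-manifold with $\Ric\ge0$ whose boundary is nonempty and strictly convex. Let $\Sigma_i$ be compact, properly embedded, free boundary minimal surfaces in $M$ with $\inf_i\chi(\Sigma_i)>-\infty$. Then a subsequence converges in $C^\infty$, with multiplicity one, to a compact, properly embedded, free boundary minimal surface, which is diffeomorphic to all but finitely many members of the subsequence.
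\end{theorem}

\begin{proof}
By Theorem \ref{area} and Lemma \ref{gb}, the total curvatures of the $\Sigma_i$ are bounded. By Theorem \ref{curv}, $|A|\le C_1$ on $\Sigma_i$, with $C_1$ independent of $i$. Then \eqref{Z} gives $w\ge\min\{r_0,1/(10C_1)\}$ on $Z$. Theorem \ref{mp}, with $u=1$, now bounds $w$ from below on all of $\Sigma_i$, uniformly in $i$.

Fix a small $s>0$, independent of $i$, and let $x\in\Sigma_i$. By \eqref{chord}, the part of $\Sigma_i$ at extrinsic distance less than $s$ from $x$ lies in $\cB_{2s}(x)$. It therefore lies in a single one of the graphs of section 2, with uniform bounds on the derivatives of each order. If $t(x)<s$, then \eqref{chord} also shows that $\cB_{2s}(x)$ meets $\partial\Sigma_i$. In that case the graph is over a half-disk, and it meets $\partial M$ exactly along its straight edge, orthogonally.

Cover $M$ by finitely many small balls and apply the Arzel\`a--Ascoli theorem to these graphs. A subsequence converges smoothly, with one sheet, to a compact embedded minimal surface $\Sigma$. This surface satisfies $\Sigma\cap\partial M=\partial\Sigma$ and meets $\partial M$ orthogonally. Since the convergence is smooth and one-sheeted, $\Sigma_i$ is diffeomorphic to $\Sigma$ for all large $i$ in the subsequence.
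\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCS} L. Ambrozio, R. Buzano, A. Carlotto and B. Sharp, \emph{Bubbling analysis and geometric convergence results for free boundary minimal surfaces}, arXiv:1807.00632.

\bibitem{ACS} L. Ambrozio, A. Carlotto and B. Sharp, \emph{Compactness analysis for free boundary minimal hypersurfaces}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Art. 22.

\bibitem{Barta} J. Barta, \emph{Sur la vibration fondamentale d'une membrane}, C. R. Acad. Sci. Paris \textbf{204} (1937), 472--473.

\bibitem{BJP} G. P. Bessa, L. P. Jorge and L. Pessoa, \emph{Stochastic half-space theorems for minimal surfaces and $H$-surfaces of $\R^3$}, arXiv:2104.01675.

\bibitem{CKM} O. Chodosh, D. Ketover and D. Maximo, \emph{Minimal hypersurfaces with bounded index}, Invent. Math. \textbf{209} (2017), 617--664.

\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.

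\bibitem{CW} H. I. Choi and A. N. Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. \textbf{18} (1983), 559--562.

\bibitem{CM4} T. H. Colding and W. P. Minicozzi II, \emph{The space of embedded minimal surfaces of fixed genus in a $3$-manifold IV; Locally simply connected}, Ann. of Math. (2) \textbf{160} (2004), 573--615.

\bibitem{CM26} T. H. Colding and W. P. Minicozzi II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589.

\bibitem{Fiala} F. Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. \textbf{13} (1941), 293--346.

\bibitem{Frankel} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem{FL} A. Fraser and M. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

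\bibitem{FS11} A. Fraser and R. Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem{FS16} A. Fraser and R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{GJ} M. Gr\"uter and J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 129--169.

\bibitem{GLZ} Q. Guang, M. Li and X. Zhou, \emph{Curvature estimates for stable free boundary minimal hypersurfaces}, J. Reine Angew. Math. \textbf{759} (2020), 245--264.

\bibitem{JM} L. P. Jorge and W. H. Meeks III, \emph{The topology of complete minimal surfaces of finite total Gaussian curvature}, Topology \textbf{22} (1983), 203--221.

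\bibitem{KS} D. Ko and G. Shao, \emph{Free boundary minimal annuli in convex balls}, arXiv:2608.14679.

\bibitem{MNS} D. Maximo, I. Nunes and G. Smith, \emph{Free boundary minimal annuli in convex three-manifolds}, J. Differential Geom. \textbf{106} (2017), 139--186.

\bibitem{MSY} W. Meeks III, L. Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. (2) \textbf{116} (1982), 621--659.

\bibitem{NZ} K. Naff and J. J. Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, arXiv:2401.09669.

\bibitem{Neel} R. W. Neel, \emph{A martingale approach to minimal surfaces}, J. Funct. Anal. \textbf{256} (2009), 2440--2472.

\bibitem{Osserman} R. Osserman, \emph{Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. (2) \textbf{80} (1964), 340--364.

\bibitem{Schoen} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. \textbf{18} (1983), 791--809.

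\bibitem{Song} A. Song, \emph{Morse index, Betti numbers and singular set of bounded area minimal hypersurfaces}, arXiv:1911.09166.

\bibitem{White} B. White, \emph{Which ambient spaces admit isoperimetric inequalities for submanifolds?}, J. Differential Geom. \textbf{83} (2009), 213--228.

\bibitem{Wu} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. \textbf{36} (1987), 525--548.

\end{thebibliography}

\end{document}
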